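\documentclass[10pt,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}
\title{Arbitrarily flat sawtooth bands at fixed tunnelling for ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a static optical lattice can make the sawtooth band arbitrarily flat while the ground bandwidth and the gaps remain fixed fractions of the recoil energy. One chain is made deep, the other is kept shallow, and a single energy offset is tuned. The ratio $R$ of the ground bandwidth to the flat bandwidth then grows as $s^{-3/4}e^{4\sqrt s}$ with the depth $s$ of the deep chain, and we find the prefactor exactly. The result holds for the full continuum Hamiltonian of the bichromatic superlattice of Zhang and Jo, for which $R<400$ was reported, and for a state-dependent lattice. In the latter we prove $R>2\times10^5$ at a depth of 25 recoil energies. We also show that in no planar lattice can $\ln R$ grow faster than a power of the depth.
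\end{abstract}
\maketitle

Interactions dominate a Bloch band once they exceed its width, and they act within that band as long as they stay below the gaps. A useful flat band must therefore be both narrow and well isolated. The sawtooth chain is one of the simplest tight-binding models with such a band, and it supports ferromagnetism \cite{Tasaki} and crystalline bosonic phases \cite{Huber}. Many other models are now known \cite{reviews}. Atoms, however, move in a continuous potential, and by Thomas's theorem a fully periodic scalar potential has no exactly flat band \cite{Thomas}.

Zhang and Jo \cite{ZJ} proposed a bichromatic superlattice for the sawtooth geometry. They measured flatness by the ratio $R=W_1/W_2$ of the widths of the two lowest bands. Numerically they found $R>50$ over a range of settings, with a maximum below 400. They attributed the limit to unwanted tunnelling and to the accompanying sublattice offset, and suggested shaking as a remedy. Later work has used projected potentials \cite{Pyykkonen} and momentum lattices \cite{Zeng}. Exactly flat bands occur in idealised continuum models, such as Bragg-spaced point resonators \cite{Yang,Tecer} and wire networks. For the latter, the residual width in a real potential has been studied numerically \cite{Liu}. We know of no earlier proof that $R$ can be unbounded in an optical sawtooth lattice whose energy scales stay fixed.

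Here we give such a proof, with no tight-binding approximation. We use Bragg resonance, the mechanism behind the flat bands of Refs.~\cite{Yang,Tecer}, and determine how much flatness survives in an optical potential. For the simplest setting the result is
\begin{equation}
R\simeq0.056\,s^{-3/4}e^{4\sqrt s}\qquad(s\to\infty),
\label{headline}
\end{equation}
where $sE_R$ is the depth of one chain and $E_R$ is the recoil energy. The ground bandwidth tends to $0.095E_R$ and the gap above it to $E_R/4$. For comparison, the example of Ref.~\cite{ZJ} with $R\approx300$ has $W_1\approx0.015E_R$. The key step is a dispersion relation that contains only two harmonics of the quasi-momentum, the second with a universal coefficient. It also yields an explicit bound at moderate depth.

\paragraph{Creation of the sawtooth lattices}
We follow the units of Ref.~\cite{ZJ}. The period $\lambda$ along the chains is scaled to $2\pi$, and energies are measured in $E_R=h^2/2m\lambda^2$. We write $p=-i\partial_y$, $k$ for the quasi-momentum along $y$, and $c=\cos2\pi k$. The positive constants $C$ and $c_0$ are independent of $s$ and may change from line to line.

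The first lattice consists of two coupled chains,
\begin{equation}
H_c=\begin{pmatrix}H_A&-\Omega\\-\Omega&H_B\end{pmatrix},\qquad H_{A,B}=p^2+U_{A,B},\qquad
U_A=u\cos^2\frac y2,\qquad U_B=s\sin^2\frac y2-e_s+\epsilon .
\label{Hc}
\end{equation}
Here $u\ge0$ is fixed and $e_s$ is the ground energy of $p^2+s\sin^2(y/2)$, so that the lowest $B$ band starts at the offset $\epsilon$. We keep $\epsilon$ bounded. Equation (\ref{Hc}) describes two internal states in a state-dependent lattice with a uniform coupling. This system was proposed in Ref.~\cite{deVega} and realised in Refs.~\cite{Krinner,Kwon}. Lanuza \emph{et al.} \cite{Lanuza} solved it with one orbital per $B$ well and no tunnelling between these wells. We keep all orbitals and all tunnelling.

Let $\mu_j(k)$ be the levels of $H_B$. Its lowest band has width \cite{DLMF}
\begin{equation}
w=8\sqrt{2/\pi}\;s^{3/4}e^{-4\sqrt s}\,[1+o(1)].
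\label{w}
\end{equation}
The harmonic approximation \cite{Simon} gives $e_s=O(\sqrt s)$ and $\mu_2-\epsilon\ge c_0\sqrt s$. Comparison with a free particle gives $\mu_j-\epsilon\ge(j-1)^2/4-e_s$. Together these imply
\begin{equation}
\mu_j(k)-\epsilon\ge c_0(\sqrt s+j^2),\qquad j\ge2 .
\label{Bgap}
\end{equation}
In the variable $s^{1/4}y$, the normalised ground state $\chi$ on $|y|<\pi$ converges to a Gaussian in $L^2$. Its second moment is bounded, so it also converges in $L^1$. Hence, for fixed $g>0$,
\begin{equation}
\Omega=g\,(8\pi)^{-1/4}s^{1/8}\qquad\text{gives}\qquad \Omega\chi\to g\,\delta(y),\quad \Omega\|\chi\|_{L^1}\le C .
\label{Omega}
\end{equation}
We use this value of $\Omega$ whenever $s\to\infty$.

The second lattice is the scalar superlattice in Eq.~(1) of Ref.~\cite{ZJ}. We keep its phases, except that $\overline\phi_{x2}\equiv\varphi$ may depart slightly from $\pi/2$. After the substitution $x\to\pi/2-x$ it reads, up to a constant,
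\begin{equation}
V=V_x\cos^2x-\frac{V_{\overline x}}2\sin(x+\varphi)+\frac{V_{sq}}2\sin x-\Big(\sqrt{V_xV_y}\,\sin x+\frac{V_{sq}}2\Big)\cos y .
\label{ZJpot}
\end{equation}
The two chains will lie in the two wells of
\[
h_\perp=-\partial_x^2+s^6(\cos x-\cos x_0)^2,\qquad x_0=\ell/s\le1 ,
\]
which we take on $|x|<\pi$ with hard walls. Let $\phi_0$ and $\phi_1$ be its lowest states, both positive for $x>0$, with mean energy $\bar e$.

We choose $\ell\in[1,s]$ so that these states are split by $2\Omega$. For bounded $\ell$, the variable $z=sx$ shows that the low levels of $h_\perp/s^2$ tend to the nondegenerate levels of $-\partial_z^2+(z^2-\ell^2)^2/4$. The splitting is then of order $s^2\gg\Omega$. For $\ell=s$ it is exponentially small \cite{Simon}. By continuity the required $\ell$ exists, and necessarily $\ell\to\infty$.

With $\xi=x/x_0$ we have $h_\perp=s^2\ell^4[-\ell^{-6}\partial_\xi^2+v(\xi)]$. Uniformly in $x_0\le1$, the potential $v$ is smooth near its zeros $\xi=\pm1$ and obeys $v\ge c_0(\xi^2-1)^2$. The harmonic approximation therefore applies. All higher levels lie at least $c_0s^2\ell$ above $\bar e$, and
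\[
d\equiv\langle\phi_0|\sin x|\phi_1\rangle=[1+o(1)]\sin x_0,\qquad \|\phi_{0,1}\sin x\|\le Cd .
\]
The lattice setting is
\begin{equation}
\begin{gathered}
V_x=s^6,\qquad \sqrt{V_xV_y}=\frac{s+u}{4d},\qquad V_{sq}=\frac{s-u}2,\\
V_{\overline x}\sin\varphi=4s^6\cos x_0,\qquad V_{\overline x}\cos\varphi=V_{sq}-\frac{V_{sq}-e_s+\epsilon}{d}.
\end{gathered}
\label{setting}
\end{equation}
The two modulations along $y$ then add on one chain and almost cancel on the other. With a suitable zero of energy, Eq.~(\ref{ZJpot}) becomes
\begin{equation}
V=s^6(\cos x-\cos x_0)^2-\bar e+\frac12\Big(1-\frac{\sin x}d\Big)U_A+\frac12\Big(1+\frac{\sin x}d\Big)U_B .
\label{V}
\end{equation}
Since $V\ge c_0s^6$ for $\pi/2\le|x|\le\pi$, Agmon's estimate makes the low eigenfunctions $O(e^{-c_0s^3})$ near $x=\pm\pi$ \cite{Simon}. Cutting them off and using the min--max principle, we find that hard walls shift the low bands by $O(e^{-c_0s^3})=o(w)$, for every transverse quasi-momentum. We may therefore keep the walls.

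In the transverse states $(\phi_0\mp\phi_1)/\sqrt2$, the matrix of $\sin x$ is $\operatorname{diag}(-d,d)$. Separating these two states from all the others gives, exactly,
\begin{equation}
H=\begin{pmatrix}H_c&T^\dagger\\T&p^2+M(y)\end{pmatrix},\qquad \|T\|\le Cs,\qquad M\ge\Lambda\equiv c_0s^2\ell .
\label{block}
\end{equation}
The bounds hold because the last two terms of Eq.~(\ref{V}) have norm $O(s)$ on $\phi_{0,1}$ and norm $O(s^2/\ell)$ in general. The two-state lattice is the case $T=0$, and we treat both lattices together.

\paragraph{Dispersion relation of the coupled chains}
For a bounded operator $X$ on periodic $m$-component functions, define the Hill determinant
\[
\Det[(p+k)^2+X]=(2\cosh2\pi-2c)^m\det[1+(X-1)G_k],\qquad G_k=[(p+k)^2+1]^{-1}.
\]
The operator $G_k$ is trace class. Its poles are simple and of rank $m$, so the prefactor cancels the poles of the Fredholm determinant. We use three standard properties \cite{Trace,Magnus}:
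\begin{itemize}
\item[(i)] $\Det(L+Y)=\Det L\,\det(1+YL^{-1})$ for bounded $Y$.
\item[(ii)] For a scalar potential $U$, $\Det[(p+k)^2+U-E]=2[\Delta(E)-c]$, where $\Delta$ is half the trace of the transfer matrix over one period.
\item[(iii)] For self-adjoint $L$ with levels $E_n$, $\Det(L-E)=(2\cosh2\pi-2c)^m\prod_n(E_n-E)/(\nu_n+1)$, where $\nu_n$ are the free levels in increasing order.
\end{itemize}

Eliminating the higher transverse states, we set
\[
D(E,k)=\Det[H_c(k)-\Sigma-E],\qquad \Sigma=T^\dagger[(p+k)^2+M-E]^{-1}T .
\]
Let $E$ be bounded and $|\operatorname{Im}k|\le\tau\equiv\sqrt\Lambda/2$. The real part of $(p+k)^2+M-E$ is then at least $\Lambda/2$. Thus $\Sigma$ is analytic, $\|\Sigma\|=O(1/\ell)$, and for real $k$ the zeros of $D$ are the band energies $E_n(k)$. The function $D$ has period one in $k$, and it is even because the potential is real. We can therefore write
\[
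D=d_0+2\sum_{n\ge1}d_n\cos2\pi nk .
\]

As in Thomas's argument \cite{Thomas}, the potential is negligible far from the real axis. On the line $\operatorname{Im}k=\tau$ the trace norm of $G_k$ is $O(1/\tau)$, while $\|X\|=O(s)$. On that line, then, $D=e^{-4\pi ik}[1+O(s/\tau)]$. Evaluating the Fourier coefficients there gives $d_2=1+O(s/\tau)$ and $|d_n|\le Ce^{-2\pi\tau(n-2)}$ for $n\ge3$. Up to $O(s/\tau)$, $D$ is thus a quadratic polynomial in $c$ with leading term $4c^2$. Equivalently, for real $k$,
\begin{equation}
D(E,k)=\cos^2(\pi k)\,D(E,0)+\sin^2(\pi k)\,D(E,\tfrac12)-4\sin^2(2\pi k)+r .
\label{key}
\end{equation}
For the superlattice $r=O(\ell^{-1/2})\to0$. For the two-state lattice $\tau$ can be arbitrarily large, so $r=0$ for all parameter values.

\paragraph{The sawtooth limit}
From now on $\Delta$ refers to the $A$ chain. Let $S(E)=\sigma(2\pi)$, where $H_A\sigma=E\sigma$, $\sigma(0)=0$ and $\sigma'(0)=1$. We claim that, as $s\to\infty$,
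\begin{equation}
\frac w4\,D(E,k)\to F\equiv2[\Delta(E)-c](\epsilon-E)-g^2S(E),
\label{limit}
\end{equation}
uniformly for real $k$, bounded $\epsilon$ and bounded complex $E$. By compactness we may assume that $k$ and $\epsilon$ converge. By the maximum principle we may take $E$ on a large circle that avoids $\epsilon$, the levels of $H_A$ and the zeros of $F$.

Write $P_{A,B}=\Det(H_{A,B}-E)$ and $G_{A,B}=(H_{A,B}-E)^{-1}$. Property (i) gives
\[
\Det(H_c-E)=P_AP_B\det(1-\Omega^2G_AG_B).
\]
By (ii), $P_B(\epsilon+w,0)=-4$ and $P_B(E,k)=P_B(E,0)+2(1-c)$. By (iii),
\begin{equation}
P_B(E,0)=\frac4w(\epsilon-E)\prod_{j\ge2}\frac{\mu_j(0)-E}{\mu_j(0)-\epsilon-w}.
\label{PB}
\end{equation}
The product tends to one by Eq.~(\ref{Bgap}), so $wP_B/4\to\epsilon-E$. The excited $B$ states contribute $O(\Omega^2/\sqrt s)\to0$ to $\Omega^2G_AG_B$ in trace norm. They also drop out of the determinant, because $\Omega G_A\chi$ is bounded and its overlap with their contribution is $O(\Omega^2/\sqrt s)$. The remaining term has rank one, and Eq.~(\ref{Omega}) gives
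\[
\det(1-\Omega^2G_AG_B)\to1-\frac{g^2G_A(0,0)}{\epsilon-E},\qquad G_A(0,0)=\frac{S}{2(\Delta-c)} .
\]
This proves Eq.~(\ref{limit}) when $\Sigma=0$.

To include $\Sigma$, decompose $\psi_B=b\chi+\psi_\perp$. Then
\[
2\Omega|\langle\psi_A|\psi_B\rangle|\le C|b|\,\|\psi_A\|_\infty+\|\psi_A\|^2+\Omega^2\|\psi_\perp\|^2 .
\]
The Sobolev inequality and $\Omega^2\ll\sqrt s$ now imply
\begin{equation}
H_c\ge\tfrac12(H_A\oplus H_B)-C .
\label{form}
\end{equation}
The $n$th level of $H_c$ is therefore at least $c_0n^2-C$. By the case already proved and Hurwitz's theorem, the levels stay away from our circle. Hence $(H_c-E)^{-1}$ is bounded in trace norm there, and $\det[1-\Sigma(H_c-E)^{-1}]\to1$. This completes the proof of Eq.~(\ref{limit}). Since $H\ge[H_c-o(1)]\oplus\Lambda/2$ is bounded below, the bands converge to the zeros of $F$, which are real.

Let $E_D$ be the lowest level of $H_A$ on $(0,2\pi)$ with hard walls, and let $A(y)>0$ be its normalised wave function. Symmetry about $y=\pi$ gives $\sigma'(2\pi)=-1$ at $E_D$, so $S(E_D)=0$ and $\Delta(E_D)=-1$. Integrating $(\sigma'\partial_E\sigma-\sigma\partial_E\sigma')'=\sigma^2$ gives $S'(E_D)=-1/A'(0)^2$. We define
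\[
\gamma=\frac{A'(0)}g,\qquad \rho=1+\frac1{2\gamma^2}.
\]
At the Bragg resonance $E=\epsilon=E_D$ we then have, for every $k$,
\begin{equation}
F=0,\qquad \partial_EF=2(c+\rho)>0,\qquad \partial_\epsilon F=-2(1+c).
\label{deriv}
\end{equation}
The limiting band at $E_D$ is thus exactly flat and isolated.

It is also the second band. At $k=0$, $E_D$ lies between the two lowest levels of $H_A$. The function $F/P_A=E_D-E-g^2G_A(0,0)$ decreases from $+\infty$ to $-\infty$ below the first level, and decreases again between the two. Hence $F$ has exactly one zero below $E_D$. This number is the same for all $k$, because the zero at $E_D$ is always simple. For $E\ne E_D$, the equation $F=0$ fixes $c$ uniquely. The limiting ground band is therefore strictly monotonic in $c$ and has nonzero width.

We next identify the states. Consider normalised eigenstates with $E,\epsilon\to E_D$. By Eqs.~(\ref{Bgap}), (\ref{block}) and (\ref{form}), $\psi_A$ is bounded in the Sobolev space $H^1$, while $\Omega\psi_\perp$ and the higher transverse components tend to zero. Every limit point is therefore normalised and satisfies
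\[
(H_A-E_D)\psi_A=g\,b\,\delta(y),\qquad \psi_A(0)=0
\]
in the cell $|y|<\pi$. So $\psi_A$ is a multiple of $A$ between neighbouring $B$ wells, and the jump of its derivative fixes $b$. The unique solution is the Bloch sum of
\begin{equation}
|A_n\rangle-\gamma\,(|B_n\rangle+|B_{n+1}\rangle).
\label{CLS}
\end{equation}
Here $A_n$ is $A$ translated to $(2\pi n,2\pi n+2\pi)$, and $B_n$ is the orbital of the well at $2\pi n$. These orbitals are orthonormal. Equation (\ref{CLS}) is the three-site localised state of a sawtooth chain with $t/t'=\gamma$, where $t$ and $t'$ are the $AA$ and $AB$ tunnelling energies \cite{Huber}. The usual point $t'=\sqrt2\,t$ corresponds to $\rho=2$.

\paragraph{An exponentially flat band at fixed tunnelling}
The tuning rule is to make the second band equal at the centre and at the edge of the zone. By Eq.~(\ref{deriv}), the limit of $E_2(0)-E_2(\frac12)$ crosses zero at $\epsilon=E_D$ with slope $2/(1+\rho)$. For large $s$ the intermediate value theorem therefore gives an offset $\epsilon_s\to E_D$ at which $E_2(0)=E_2(\frac12)\equiv E_*$.

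At this offset the first two terms of Eq.~(\ref{key}) vanish at $E_*$, leaving $D(E_*,k)=-4\sin^22\pi k+o(1)$. Between $E_*$ and $E_2(k)$, Eq.~(\ref{limit}) and Cauchy's formula give $\partial_ED=(8/w)[c+\rho+o(1)]$. The mean value theorem then yields, uniformly in $k$,
\begin{equation}
E_2(k)=E_*+w\left[\frac{\sin^22\pi k}{2(\rho+\cos2\pi k)}+o(1)\right],\qquad
W_2=\left[\rho-\sqrt{\rho^2-1}+o(1)\right]w .
\label{main}
\end{equation}
This proves our main result. \emph{Fix any $u\ge0$ and $\gamma>0$, and let $s\to\infty$ with $\epsilon=\epsilon_s$. In the two-state lattice (\ref{Hc}), and in the superlattice (\ref{ZJpot}) with the setting (\ref{setting}), the second band obeys Eq.~(\ref{main}). Its states tend to the Bloch sums of (\ref{CLS}). The ground bandwidth and both adjacent gaps tend to positive limits.}

No other offset near $E_D$ does better at leading order. Indeed, $W_2=O(w)$ forces $\epsilon\to E_D$. Repeating the argument with $E_*=E_2(0)$ gives
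\[
\frac{E_2(k)}w=\text{const}-\frac12 f(c+\rho)+o(1),\qquad f(v)=v+\frac av ,
\]
for some bounded $a$. Put $v_\pm=\rho\pm1$. For every $a$,
\[
\frac{\sqrt{v_-}\,f(v_-)+\sqrt{v_+}\,f(v_+)}{\sqrt{v_-}+\sqrt{v_+}}-f(\sqrt{v_-v_+})=2\rho-2\sqrt{\rho^2-1}.
\]
So $f$ varies by at least this amount across the band, and the constant in Eq.~(\ref{main}) is optimal.

As an example take $u=0$ and $\gamma=1/\sqrt2$. Then $E_D=1/4$, $g^2=1/2\pi$ and $W_2\simeq(2-\sqrt3)w$. With $z=2\pi\sqrt E$, the dispersive bands tend to the solutions of
\[
\cos2\pi k=\cos z+\frac{2\pi^2\sin z}{z(z^2-\pi^2)} .
\]
The ground band runs from $z\approx1.937i$ at $k=0$ to $z=0$ at $k=\frac12$. Hence $W_1\to0.095$ and the gap tends to exactly $1/4$. Together with Eq.~(\ref{w}), this gives Eq.~(\ref{headline}).

\paragraph{A flat band at moderate depth}
Because Eq.~(\ref{key}) is exact for two internal states, it also gives bounds at finite depth. We take $s=25$, $u=0$, $\Omega=0.1$ and $0.2\le\epsilon\le0.27$.

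The $B$ chain is Mathieu's equation with $q=25$ and $a=4(E-\epsilon+e_s-25/2)$. Its lowest characteristic values are $a_0=-40.25677955$, $b_1=-40.25677898$ and $a_1=-21.3149$ \cite{AS}. They give
\[
e_s<2.44,\qquad w<1.5\times10^{-7},\qquad \mu_2(k)-\epsilon-w>4.73 .
\]
At $k=\frac12$ the overlap of $\chi$ with $\cos(y/2)/\sqrt\pi$ is the leading Fourier coefficient of $\mathrm{se}_1$, which is $0.814$ \cite{AS}. The coupling moves each level by at most $0.1$.

At $k=\frac12$ we separate the two parities about $y=0$. In the odd sector the lowest $A$ level is $1/4$ and all $B$ levels exceed $4.9$. The inequality $0.2\,|\alpha\beta|\le0.0025|\alpha|^2+4|\beta|^2$ and the variational principle place the lowest odd level in $[0.2475,0.25]$. The other odd levels exceed 2.

In the even sector, $\cos(y/2)$ and $\chi$ span a $2\times2$ block with diagonal entries $1/4$ and $\epsilon+w$, and with coupling larger than $0.08$. One eigenvalue of this block is below $0.18$ and the other is above $0.308$. The complementary block is at least $2.15$. The inequality $0.2\,|\alpha\beta|\le|\alpha|^2/150+1.5|\beta|^2$ shows that it lowers these eigenvalues by less than $0.007$. Altogether,
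\begin{equation}
0.1\le E_1(\tfrac12)<0.18,\qquad 0.2475\le E_2(\tfrac12)\le0.25,\qquad E_3(\tfrac12)>0.3 .
\label{edge}
\end{equation}

At $k=0$ the uncoupled levels are $0,\epsilon,1,1,\dots$. Thus $E_1(0)\le0$, $E_3(0)\ge0.9$, and $E=E_2(0)$ lies in $(0,1)$. Eliminating $\psi_A$ shows that $E$ is a level of $H_B-\Omega^2G_A(E)$. It is the lowest one, since the others exceed 4. Using $-1/E\le G_A\le1/(1-E)$ we obtain
\[
-\frac{0.01}{1-E}\le E-\epsilon\le\frac{0.01}E .
\]
Hence $E_2(0)<0.2475$ at $\epsilon=0.2$, and $E_2(0)>0.25$ at $\epsilon=0.27$. At some intermediate offset, therefore, $E_2(0)=E_2(\frac12)=E_*$. We fix that offset.

For $E_*\le E\le0.3$ and $n\ge3$, the factor $E_n(0)-E$ is at least the $n$th uncoupled level minus $0.4$. Property (iii) gives
\[
D(E,0)\ge0.2475\,(E-E_*)\,\frac{P_A(0.4,0)}{-0.4}\,\frac{P_B(0.4,0)}{\epsilon-0.4}.
\]
The first fraction equals $10\sin^2(\pi\sqrt{0.4})>8.3$. For the second, comparison with the free levels gives
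\[
\sum_{j\ge2}\frac1{\mu_j(0)-\epsilon-w}\le\frac4{4.73}+2\sum_{n\ge3}\frac1{n^2-4}<2 .
\]
The product in Eq.~(\ref{PB}) is then at least $1-0.2\times2=0.6$, and the second fraction exceeds $1.6\times10^7$. It follows that $D(E,0)>16$ for $E_*+5\times10^{-7}\le E\le0.3$.

On this interval $D(E,\frac12)>0$ by Eq.~(\ref{edge}). Since $4\sin^22\pi k\le16\cos^2\pi k$, Eq.~(\ref{key}) gives $D(E,k)>0$ for all $k$. For $0.18\le E<E_*$, both $D(E,0)$ and $D(E,\frac12)$ are negative, and so is $D(E,k)$. Neither interval contains any spectrum, and the second band is trapped between them. We conclude that
\begin{equation}
W_2<5\times10^{-7}E_R,\qquad W_1\ge0.1E_R,\qquad R>2\times10^5 .
\label{explicit}
\end{equation}
The gaps below and above the flat band exceed $0.06E_R$ and $0.049E_R$. This flatness is 500 times the maximum reported in Ref.~\cite{ZJ}, where depths of $25E_R$ to $46E_R$ were used.

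\paragraph{Limits on the flatness}
For two internal states the growth of $\ln R$ as $\sqrt s$ cannot be improved. The derivation of Eq.~(\ref{key}), with $r=0$, applies to any real symmetric $2\times2$ potential of norm at most $V_0$, where $V_0\ge2$. At $k=\frac14$ it gives
\[
D(E,0)+D(E,\tfrac12)-2D(E,\tfrac14)=8 .
\]
By (iii), $|D|\le[2\cosh(2\pi\sqrt{V_0+|E|})+2]^2$, and Cauchy's formula bounds $\partial_ED$ similarly. At $E=E_2(0)$, each term on the left has a zero within a distance $W_2$. Hence $W_2\ge e^{-C\sqrt{V_0}}$.

For scalar lattices we make Thomas's theorem quantitative. Let $V$ be real and $2\pi$-periodic in $x$ and $y$, with $|V|\le V_0$ and $V_0\ge2$. We show that
\begin{equation}
W_2\ge\exp(-CV_0^2\ln V_0).
\label{nogo}
\end{equation}
We may assume $W_2\le1$. Set the transverse quasi-momentum to zero, and put $\tau=V_0+1$ and $E=E_2(0)$, so that $|E|\le\tau$. Let $\Pi$ project on the $N\le C\tau^2$ plane waves with $m^2+n^2\le64\tau^2$. For $|k|\le2\tau$, the other plane waves have $|m^2+(n+k)^2|\ge28\tau^2$. Their block of $H(k)-E$ therefore has an inverse of norm at most $1/(26\tau^2)$. Eliminating it leaves an analytic $N\times N$ matrix $K(k)$ with $\|K\|\le C\tau^2$.

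At $k_0=\frac12+i\tau$, every free level has an imaginary part of modulus at least $\tau$. Thus $\|[H(k_0)-E]^{-1}\|\le1/(\tau-V_0)=1$. Since $K^{-1}=\Pi(H-E)^{-1}\Pi$, we have $|\det K(k_0)|\ge1$.

For real $k$, the normalised state of the second band satisfies $\|(H-E)\psi\|\le W_2$. The elimination then gives $\|\Pi\psi\|\ge\frac12$ and $\|K\Pi\psi\|\le2W_2$, so $|\det K|\le4W_2(C\tau^2)^N$. We apply the two-constants theorem \cite{Ransford} to the upper half of the disc $|k|\le2\tau$. The harmonic measure $\omega$ of its diameter, seen from $k_0$, exceeds an absolute constant. Therefore $0\le\omega\ln(4W_2)+N\ln(C\tau^2)$, which proves Eq.~(\ref{nogo}).

Since $W_1\le2V_0+1$, any such lattice needs a depth of at least $(\ln R)^{1/2-o(1)}$ to reach flatness $R$. The setting (\ref{setting}) reaches it at fixed tunnelling with depth $O[(\ln R)^{12}]$. A depth polynomial in $\ln R$ is thus necessary and sufficient, although we have not determined the best power.

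Two qualifications matter for experiments. First, $V_x=s^6$ is only a sufficient condition, chosen to remove all higher transverse states, and it is too deep to be used literally. Our result for the scalar superlattice is asymptotic, and the numbers in Eq.~(\ref{explicit}) belong to the two-state lattice. Second, the flat band requires tuning, as it does in the tight-binding sawtooth chain. An error $\delta\epsilon$ moves all levels in the same direction by at most $|\delta\epsilon|$, and so adds at most $|\delta\epsilon|$ to $W_2$. At the depths considered here, the stability of the offset is likely to limit the flatness before residual tunnelling does.

In summary, the ceiling found for the optical sawtooth lattice belongs to a particular parameter regime, and no shaking is needed to remove it. With one deep chain, one shallow chain and one tuned offset, the width of the flat band is a computable fraction of the exponentially small width of the deep chain. The ground bandwidth and the gaps do not shrink, so the range of interaction energies that probe the flat band alone can be made arbitrarily wide.

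\end{document}
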